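\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\oc}{\vec{c}}
\newcommand{\oom}{\vec{\omega}}

\DeclareMathOperator{\Coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{Kac's Theorem for weighted projective lines via Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Crawley-Boevey's theorem that the types of
indecomposable coherent sheaves on a weighted projective line, over any
algebraically closed field, are the positive roots of a loop algebra.
A universal extension turns an indecomposable bundle into a subspace of a
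Hom space, and a simple reflection replaces the dimension of this subspace
by its codimension. Invariance under reflections then reduces to a lemma of
linear algebra, proved by Burnside's formula. No Hall algebras or derived
categories are needed.
\end{abstract}

\subjclass[2020]{Primary 14H60, 16G20.}

\keywords{Weighted projective line, parabolic bundle, root system,
universal extension, Grassmannian.}

\maketitle

\section{Weighted projective lines}
Fix an algebraically closed field $K$, of any characteristic. A
\emph{weighted projective line} $\XX$ consists of distinct points
$a_1,\dots,a_k$ of $\PP^1$ over $K$, together with positive integers
$w_1,\dots,w_k$. We begin with the basic properties of the category $\Coh\XX$
of Geigle and Lenzing. They are due to \cite{GL,Lenzing,Schiffmann}; see
\cite[\S2]{CBH} for a summary with our conventions.

The category is abelian and hereditary, its Hom and Ext spaces are
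finite-dimensional, and it has Serre duality
$\Ext^1(X,Y)\cong\Hom(Y,X(\oom))^*$, where $X\mapsto X(\oom)$ is an
autoequivalence. An indecomposable sheaf either has finite length or is
torsion-free.

The simple sheaves are denoted $S_a$, for $a$ an unmarked point, and $S_{ij}$,
for $1\le i\le k$ and $j\in\Z/w_i\Z$. The sheaf $S_{ij}$ has no
self-extensions if $w_i\ge2$. The indecomposables of finite length are
uniserial, and there is exactly one with any given simple top and length.
Read from the top, its composition factors are $S_a,S_a,\dots$ or
$S_{ij},S_{i,j-1},\dots$.

We call torsion-free sheaves \emph{bundles}. They may be identified with
\emph{parabolic bundles}, that is, vector bundles $E$ on $\PP^1$ with flags
\[
E_{a_i}=E_{i0}\supseteq E_{i1}\supseteq\dots\supseteq E_{i,w_i}=0
\]
in the fibres at the marked points, morphisms being required to respect the
flags. A \emph{subbundle} is a subsheaf with torsion-free quotient. It is
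given by a vector subbundle $E'\subseteq E$ with the flags
$E'_{a_i}\cap E_{ij}$. Tensoring with $\OO_{\PP^1}(1)$ gives an
autoequivalence $X\mapsto X(\oc)$, and $\OO(r\oc)$ denotes $\OO_{\PP^1}(r)$
with $E_{ij}=0$ for all $j>0$.

Consider the star-shaped graph with a central vertex $*$ and, for each $i$, an
arm whose successive vertices are labelled $ij$ for $1\le j\le w_i-1$.
Let $\Gamma$ be the free abelian group with a basis element $\alpha_v$ for each
vertex $v$, and let $\hat\Gamma=\Gamma\oplus\Z\delta$. We write a typical
element as
\[
\phi=\alpha+d\delta,\qquad \alpha=\sum_v n_v\alpha_v,
\]
and call $n=n_*$ its \emph{rank}. By convention $n_{i0}=n$ and $n_{i,w_i}=0$.
We say that $\alpha$ is \emph{strict} if $n_{i,j-1}\ge n_{ij}$ for all $i$ and
$1\le j\le w_i$.

The Grothendieck group of $\Coh\XX$ is $\hat\Gamma$. The class
$[X]=\alpha+d\delta$ of a sheaf is its \emph{type}, and $\alpha$ is its
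\emph{dimension vector}. For a parabolic bundle, $n$ and $d$ are the rank and
degree of $E$, and $n_{ij}=\dim E_{ij}$. Thus twisting by $\oc$ adds $n\delta$
to the type. For the simple sheaves,
\begin{equation}\label{e:simples}
[S_a]=\delta,\qquad [S_{ij}]=\alpha_{ij}\quad(1\le j\le w_i-1),\qquad
[S_{i0}]=\delta-\sum_{j=1}^{w_i-1}\alpha_{ij}.
\end{equation}
A nonzero element of $\hat\Gamma$ is \emph{positive} if it is a sum of elements
of the form (\ref{e:simples}) or $\alpha_*+r\delta$ with $r\in\Z$. Every nonzero
sheaf has positive type. The Euler form
$\langle[X],[Y]\rangle=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$ is given by
\begin{equation}\label{e:euler}
\langle\phi,\phi'\rangle
=nn'+nd'-n'd-\sum_{i=1}^k\sum_{j=1}^{w_i-1}n_{ij}(n'_{i,j-1}-n'_{ij}).
\end{equation}
Its symmetrization $(\phi,\phi')=\langle\phi,\phi'\rangle+\langle\phi',\phi\rangle$
satisfies $(\delta,-)=0$, and the numbers $(\alpha_v,\alpha_{v'})$ form the
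Cartan matrix of the graph.

The Kac--Moody algebra with this Cartan matrix has a set of roots
$\Delta\subseteq\Gamma$. We need only the following facts about it
\cite[Chapters 1 and 5]{Kacbook}. The sets of real and of imaginary roots are
each stable under change of sign and under the reflections
$s_v(\alpha)=\alpha-(\alpha,\alpha_v)\alpha_v$. A root has connected support and
no two coefficients of opposite sign. The only roots in $\Z\alpha_v$ are
$\pm\alpha_v$, and they are real. The roots of rank zero are the real roots
\begin{equation}\label{e:armroots}
\pm(\alpha_{ij}+\alpha_{i,j+1}+\dots+\alpha_{i\ell})\qquad(1\le j\le\ell\le w_i-1).
\end{equation}
Finally, the \emph{fundamental region} consists of imaginary roots. This is the
set of nonzero $\alpha$ with non-negative coefficients, connected support, and
$(\alpha,\alpha_v)\le0$ for all $v$.

The \emph{roots} in $\hat\Gamma$ are those of the corresponding loop algebra.
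They are the elements $\alpha+d\delta$ with $\alpha\in\Delta$ and $d\in\Z$,
which are real or imaginary according as $\alpha$ is, and the imaginary roots
$d\delta$ with $d\ne0$. We prove the following theorem of
Crawley-Boevey~\cite{CB}.

\begin{theorem}\label{t:main}
An element $\phi\in\hat\Gamma$ is the type of an indecomposable sheaf on $\XX$
precisely when it is a positive root. Up to isomorphism, the number of such
sheaves is one if the root is real, and infinite if it is imaginary.
\end{theorem}

For bundles the statement is independent of the degree.

\begin{corollary}
Let $\alpha\in\Gamma$ be strict of positive rank, and let $d\in\Z$. The number
of indecomposable parabolic bundles with dimension vector $\alpha$ and degree
$d$ is $1$, $\infty$ or $0$, according as $\alpha$ is a real root, an imaginary
root or not a root.
\end{corollary}

As in Kac's Theorem for quivers \cite{Kac}, there are two things to prove: that
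the number of indecomposables is invariant under reflections, and that it is
infinite in the fundamental region. In \cite{CB} the invariance comes from the
Peng--Xiao Lie algebra of the root category over a finite field. One finds
loop algebra generators in it, bounds the indecomposables of each type in order
to exponentiate them in large characteristic, and passes to $K$ by counting
points on parameter schemes. Dou, Sheng and Xiao \cite{DSX} simplified this
for $K=\mathbb{C}$, using a Lie algebra of constructible functions on
$2$-periodic complexes. For the fundamental region both papers appeal to
\cite{CBipb}. That paper also proves part of the theorem over $\mathbb{C}$,
using tubular algebras, logarithmic connections and middle convolution.

Our proof uses none of this. Its main point is that every simple reflection,
including the one at the central vertex, is an instance of a single symmetry
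between Grassmannians of complementary dimensions. Finite fields occur only in
the proof of that symmetry, which does not involve sheaves. The fundamental
region is treated by a direct dimension count, with no separate case for
tubular weights.

The individual techniques have earlier sources. Counting all orbits over finite
fields, and then extracting the indecomposable ones, is Kac's method
\cite{Kac,KR}. Magen \cite{Magen} used Burnside's formula to compare orbits on
different Grassmannians, without a condition of indecomposability.
Lemma~\ref{l:kernel} is a variant of Ringel's reflection functors
\cite{Ringelrefl} and of perpendicular calculus \cite{GLperp}, and
Lemma~\ref{l:epimono} is modelled on \cite[Lemma 4.1]{HR}. Deng, Ruan and Xiao
\cite{DRX} have realized the simple reflections by mutation functors between
the derived categories perpendicular to a line bundle. Lemmas~\ref{l:general}
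and~\ref{l:fund} follow Schofield's approach to general representations
\cite{Schofield}, which is developed for sheaves in \cite{CBgen}, together with
Kac's inequality for the fundamental region (see \cite{KR}) and Ringel's use of
iterated extensions \cite{Ringelspecies}. We prove everything we need from
these sources.

\section{Grassmannians}
All numbers of orbits or of isomorphism classes are taken in $\N\cup\{\infty\}$.
Let $A$ be a nonzero finite-dimensional $K$-algebra, with group of units
$A^\times$, and let $H$ be a left $A$-module of finite dimension $h$. We call a
vector subspace $U\subseteq H$ \emph{indecomposable} if the algebra
\[
A_U=\{a\in A\mid aU\subseteq U\}
\]
is local, or equivalently has no idempotents except $0$ and $1$.

\begin{lemma}\label{l:grass}
For $0\le u\le h$, the group $A^\times$ has the same number of orbits on the
indecomposable subspaces of dimension $u$ as on those of dimension $h-u$.
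\end{lemma}

\begin{proof}
Fix $\dim A$, $h$, $u$ and an integer $m$. Consider the assertion that, for all
$A$ and $H$ of these dimensions, if there are $m$ indecomposable subspaces of
dimension $u$ in distinct orbits, then the same is true in dimension $h-u$.
By quantifying over structure constants and bases, one can write it as a
first-order sentence about $K$. By the Lefschetz principle
\cite[\S2.2]{Marker}, a sentence which holds in $\overline{\mathbb{F}}_p$ for
all primes $p$ holds in every algebraically closed field. So we may assume that
$K=\overline{\mathbb{F}}_p$.

Consider \emph{pairs} $(P,U)$, where $P$ is a finitely generated projective
right $A$-module and $U$ is a subspace of $P\otimes_AH$. A morphism
$(P,U)\to(P',U')$ is a homomorphism $f:P\to P'$ with $(f\otimes1)U\subseteq U'$.
Hom spaces are finite-dimensional and idempotents split, so the Krull--Schmidt
Theorem holds for pairs. The \emph{shape} of a pair is $\tau=(P,\dim U)$, with
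$P$ taken up to isomorphism. Shapes add under direct sums, and they have an
additive involution
\[
\tau=(P,u)\ \longmapsto\ \tau^*=(P,\dim(P\otimes_AH)-u).
\]
Let $C(\tau)$ be the set of isomorphism classes of pairs of shape $\tau$, that
is, the set of orbits of $\Aut(P)$ on a Grassmannian. Let $I(\tau)$ be the
subset of indecomposable classes. Since $\End(A,U)=A_U$, it suffices to find a
bijection $I(\tau)\to I(\tau^*)$ for each $\tau$.

Choose a finite field $\mathbb{F}_q$ over which $A$, $H$ and the indecomposable
projectives are defined. The Frobenius map $F$ then permutes each $C(\tau)$,
with finite orbits and compatibly with direct sums. We claim that, for $r\ge1$,
\begin{equation}\label{e:fixed}
|C(\tau)^{F^r}|=|C(\tau^*)^{F^r}|<\infty.
\end{equation}
The group $\Aut(P)$ and the stabilizers of subspaces are unit groups of
finite-dimensional algebras, so they are connected. For an action of a
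connected group with connected stabilizers, Lang's Theorem identifies the
Frobenius-stable orbits with the orbits of the rational points of the group on
the rational points of the variety \cite[I.2]{SS}. Thus the two sides of
(\ref{e:fixed}) count the orbits of one finite group on the subspaces of
dimension $u$, and on those of codimension $u$, in one vector space over
$\mathbb{F}_{q^r}$. Now a matrix is similar to its transpose. Taking
annihilators, we see that each group element fixes as many subspaces of
dimension $u$ as of codimension $u$. Burnside's formula gives (\ref{e:fixed}).

We show by induction on $\dim P$ that there is a bijection
$I(\tau)\to I(\tau^*)$ commuting with $F$. A decomposable class is a multiset
of indecomposable classes with smaller $P$. Applying the bijections already
constructed to its members, we obtain a bijection
\[
C(\tau)\smallsetminus I(\tau)\ \longrightarrow\ C(\tau^*)\smallsetminus I(\tau^*)
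\]
commuting with $F$. Subtracting from (\ref{e:fixed}), each $F^r$ has the same
finite number of fixed points on $I(\tau)$ as on $I(\tau^*)$. These numbers
determine the number of $F$-orbits of each length, so the required bijection
exists.
\end{proof}

A sheaf $S$ is \emph{exceptional} if $\End(S)=K$ and $\Ext^1(S,S)=0$. In this
case $([S],[S])=2$, and we set $s_S(\phi)=\phi-(\phi,[S])[S]$. We use
Lemma~\ref{l:grass} to prove the following.

\begin{theorem}\label{t:reflect}
Let $S$ be exceptional and $m\ge1$. Suppose that there are $m$ pairwise
non-isomorphic indecomposable sheaves $X$ of type $\phi$ with
\begin{equation}\label{e:vanish}
\Hom(S,X)=0=\Ext^1(X,S).
\end{equation}
Then there are $m$ pairwise non-isomorphic indecomposable sheaves of type
$\pm s_S(\phi)$.
\end{theorem}

\section{Proof of Theorem \ref{t:reflect}}
Call a map $\theta:M\to S^u$ \emph{admissible} if its $u$ components are
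linearly independent in $\Hom(M,S)$, and
\begin{equation}\label{e:perp}
\Hom(S,M)=\Ext^1(S,M)=\Ext^1(M,S)=0.
\end{equation}
Its \emph{type} is $[M]-u[S]$. Admissible maps form a category whose morphisms
are commutative squares, and we call $\theta$ \emph{indecomposable} if its
endomorphism algebra is local.

\begin{lemma}\label{l:kernel}
The kernel functor is fully faithful on admissible epimorphisms, and the
cokernel functor is fully faithful on admissible monomorphisms. Any sheaf $X$
satisfying \textup{(\ref{e:vanish})} is the kernel of an admissible epimorphism.
\end{lemma}

\begin{proof}
Let $\theta:M\to S^u$ and $\theta':M'\to S^{u'}$ be admissible, so that
$\Hom(S^u,M')$ and $\Ext^1(S^u,M')$ vanish. If they are epimorphisms, with
kernels $X$ and $X'$, it follows that $\Hom(M,M')\to\Hom(X,M')$ is bijective.
Hence any map $X\to X'$ extends uniquely to a morphism $\theta\to\theta'$.
If they are monomorphisms, with cokernels $Q$ and $Q'$, it follows that
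$\Hom(S^u,S^{u'})\to\Hom(S^u,Q')$ is bijective. Hence any map $Q\to Q'$ lifts
uniquely to a morphism $\theta\to\theta'$.

Given $X$, form the universal extension $0\to X\to M\to S^u\to0$, for which the
connecting map $\Hom(S,S^u)\to\Ext^1(S,X)$ is bijective. The long exact
sequences for $\Hom(S,-)$ and $\Hom(-,S)$ give (\ref{e:perp}), and the
components of an epimorphism onto $S^u$ are linearly independent.
\end{proof}

\begin{lemma}\label{l:epimono}
An indecomposable admissible map is an epimorphism or a monomorphism.
\end{lemma}

\begin{proof}
Factorize the map as $\theta=\iota\pi$, where $\iota:J\to S^u$ is the inclusion
of its image. Let $\xi\in\Ext^1(J,X)$ be the class of
\[
0\to X\to M\xrightarrow{\ \pi\ }J\to0 .
\]
Since $\Coh\XX$ is hereditary, $\xi=\iota^*\eta$ for some
$\eta\in\Ext^1(S^u,X)$. Since $\Ext^1(S^u,M)=0$, we have $\eta=\rho^*\xi$ for
some $\rho:S^u\to J$. Thus $\xi=(\rho\iota)^*\xi$, which means that there is
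$e\in\End(M)$ restricting to the identity on $X$, with $\pi e=\rho\iota\pi$.
Then $\theta e=(\iota\rho)\theta$, so $(e,\iota\rho)$ is an endomorphism of
$\theta$. If $X\ne0$ this endomorphism is not nilpotent, so it is invertible.
Hence $\iota$ is an epimorphism, and so is $\theta$.
\end{proof}

Now fix a nonzero $M$ satisfying (\ref{e:perp}), and let $A=\End(M)^{\mathrm{op}}$
act on $H=\Hom(M,S)$. To an admissible map $\theta:M\to S^u$ we associate the
span $U\subseteq H$ of its components. An endomorphism $e$ of $M$ belongs to an
endomorphism of $\theta$ if and only if $Ue\subseteq U$, and that endomorphism
is then unique. In this way the isomorphism classes of indecomposable
admissible maps $M\to S^u$ correspond to the $A^\times$-orbits of
indecomposable subspaces of dimension $u$. By (\ref{e:perp}) we have
$h=\dim H=([M],[S])$, and therefore
\[
s_S\bigl([M]-u[S]\bigr)=[M]-(h-u)[S].
\]
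Applying Lemma~\ref{l:grass} and summing over the isomorphism classes of $M$,
we find that there are as many indecomposable admissible maps of type
$s_S(\phi)$ as of type $\phi$.

By Lemma~\ref{l:kernel} this number is at least $m$. By Lemma~\ref{l:epimono},
each such map of type $s_S(\phi)$ is an epimorphism, with kernel of type
$s_S(\phi)$, or a monomorphism, with cokernel of type $-s_S(\phi)$. These two
types are distinct, since $\phi\neq0$. By Lemma~\ref{l:kernel} again, the
resulting sheaves are indecomposable and pairwise non-isomorphic. This proves
Theorem~\ref{t:reflect}.

\section{Proof of Theorem \ref{t:main}}
Write $N(\phi)$ for the number of isomorphism classes of indecomposable sheaves
of type $\phi$. If $\phi$ has positive rank, these sheaves are bundles.

\begin{lemma}\label{l:simple}
Let $\alpha\in\Gamma$ have positive rank, let $d\in\Z$, and let $v$ be a vertex.
\begin{itemize}
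\item[(a)] If $N(\alpha+d\delta)\neq0$, then some indecomposable sheaf has
dimension vector $\pm s_v(\alpha)$.
\item[(b)] If $s_v(\alpha)$ has positive rank, then
$N(\alpha+d\delta)=N(s_v(\alpha)+d\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take any finite number $m\ge1$ of pairwise non-isomorphic indecomposables $X$
of type $\alpha+d\delta$. By Serre duality, condition (\ref{e:vanish}) says
that $S$ has no nonzero maps to the bundles $X$ and $X(\oom)$. If $v=ij$, this
holds for $S=S_{ij}$, and we put $r=0$. If $v=*$, it holds for $S=\OO(r\oc)$
with $r$ any sufficiently large integer. In both cases $S$ is exceptional of
type $\alpha_v+r\delta$. Theorem~\ref{t:reflect} gives $m$ pairwise
non-isomorphic indecomposables of type
\[
\pm\bigl(s_v(\alpha)+(d-r(\alpha,\alpha_v))\delta\bigr),
\]
and (a) follows. In (b) the sign must be $+$. We may take $r$ to be a multiple
of the rank of $s_v(\alpha)$, and then twisting by a multiple of $\oc$ changes
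the type to $s_v(\alpha)+d\delta$. Hence
$N(\alpha+d\delta)\le N(s_v(\alpha)+d\delta)$, and equality follows by symmetry.
\end{proof}

We turn to the fundamental region. Let $\phi=\alpha+d\delta$ with $\alpha$
strict of rank $n>0$. Let $E$ be the vector bundle on $\PP^1$ of rank $n$ and
degree $d$ which is a direct sum of line bundles whose degrees differ by at
most one. Then $\Ext^1(E,E)=0$ and $\dim\End(E)=n^2$. The flags in the fibres
$E_{a_i}$ with dimensions $n_{ij}$ form an irreducible variety $V$. Its points
are bundles of type $\phi$, and two of them are isomorphic if and only if they
lie in the same orbit of $\Aut(E)$. By (\ref{e:euler}),
\begin{equation}\label{e:dimV}
\dim V=\sum_{i,j}n_{ij}(n_{i,j-1}-n_{ij})=n^2-\langle\phi,\phi\rangle .
\end{equation}

\begin{lemma}\label{l:general}
There is a dense open subset $V^\circ\subseteq V$ such that
$\langle[Y],[X/Y]\rangle\ge0$ for every $X\in V^\circ$ and every subbundle
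$Y\subseteq X$.
\end{lemma}

\begin{proof}
Consider a decomposition $\phi=\phi'+\phi''$ into types of bundles, with
$\langle\phi',\phi''\rangle<0$, and mark the coefficients of $\phi'$ and
$\phi''$ with primes accordingly. The vector subbundles $E'\subseteq E$ of rank
$n'$ and degree $d'$ form an open subset of a Quot scheme, whose tangent space
at $E'$ is $\Hom(E',E/E')$. Now $\Ext^1(E',E/E')$ vanishes, being a quotient of
$\Ext^1(E,E)$. So by Riemann--Roch this family has dimension at most
\[
n'n''+n'd''-n''d'.
\]
For fixed $E'$, choose $E_{i1},E_{i2},\dots$ in turn. The condition
$\dim(E'_{a_i}\cap E_{ij})=n'_{ij}$ has codimension
$n'_{ij}(n''_{i,j-1}-n''_{ij})$ in the Grassmannian of $n_{ij}$-dimensional
subspaces of $E_{i,j-1}$. By (\ref{e:euler}), the points of $V$ having a
subbundle of type $\phi'$ therefore lie in a closed subset of dimension at most
$\dim V+\langle\phi',\phi''\rangle<\dim V$.

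Only finitely many of these $\phi'$ occur as types of subbundles. Indeed, there
are finitely many possible dimension vectors. For each of them, $d'$ is bounded
above because $E'\subseteq E$, and bounded below because
$\langle\phi',\phi''\rangle$ is negative and equals a constant minus $nd'$.
Let $V^\circ$ be the complement of the corresponding closed subsets.
\end{proof}

\begin{lemma}\label{l:fund}
If $\alpha$ is strict of positive rank and lies in the fundamental region, then
$N(\alpha+d\delta)=\infty$ for all $d\in\Z$.
\end{lemma}

\begin{proof}
Dividing by a common factor, it suffices to show that $N(g\phi)=\infty$ for all
$g\ge1$, assuming that $\phi=\alpha+d\delta$ is indivisible in $\hat\Gamma$. We
have $2\langle\phi,\phi\rangle=\sum_vn_v(\alpha,\alpha_v)\le0$, so
$\dim V\ge n^2$ by (\ref{e:dimV}). Scalars act trivially on $V$, so the orbits of
$\Aut(E)$ have dimension less than $n^2$. Hence $V^\circ$ contains infinitely
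many non-isomorphic bundles.

Define a linear form by
$\sigma(\psi)=\langle\phi,\psi\rangle-\langle\psi,\phi\rangle$. Then
$\sigma(\phi)=0$ and $\sigma(\delta)=2n$. Also $\sigma([T])\ge0$ for $T$ of
finite length, since $\Hom(T,X)=0=\Ext^1(X,T)$ for any bundle $X$.

We claim that $\sigma(\psi)<0$ if $\psi$ is the type of a nonzero proper
subbundle of some $X\in V^\circ$. The dimension vector of the subbundle can be
written as $\beta=\sum_v t_vn_v\alpha_v$, with $0\le t_v\le1$ and $0<t_*<1$.
Expanding both sides, one has
\[
(\beta,\alpha-\beta)=\sum_v t_v(1-t_v)\,n_v(\alpha,\alpha_v)
-\sum_{\text{edges }vv'}n_vn_{v'}(t_v-t_{v'})^2 .
\]
Thus $(\beta,\alpha-\beta)\le0$, and since $\alpha$ has connected support,
equality implies that $\beta=t_*\alpha$. By Lemma~\ref{l:general},
\[
\sigma(\psi)=(\beta,\alpha-\beta)-2\langle\psi,\phi-\psi\rangle\le0 .
\]
If $\sigma(\psi)=0$, then $\psi=t_*\phi+b\delta$ for some rational number $b$,
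and applying $\sigma$ gives $b=0$. This contradicts the indivisibility of
$\phi$, and proves the claim.

It follows that any nonzero map $f:X\to X'$ with $X,X'\in V^\circ$ is an
isomorphism. For suppose that its kernel $Y$ is nonzero. Let $Z$ be its image,
and let $\bar Z$ be the subbundle of $X'$ containing $Z$ with $\bar Z/Z$ of
finite length. Then $Y$ and $\bar Z$ are nonzero proper subbundles, and
\[
0=\sigma([Y])+\sigma([Z])\le\sigma([Y])+\sigma([\bar Z])<0,
\]
which is absurd. So $f$ is injective, and its cokernel vanishes because it has
type zero. In particular $\End(X)=K$, and
$\dim\Ext^1(X,X)=1-\langle\phi,\phi\rangle>0$.

Given $X\in V^\circ$, put $X_1=X$ and choose successively non-split extensions
\[
0\to X_g\to X_{g+1}\to X\to0 .
\]
They exist because $X_g$ maps onto $X$, so that $\Ext^1(X,X_g)$ maps onto
$\Ext^1(X,X)$. The connecting maps $K=\End(X)\to\Ext^1(X,X_g)$ are injective,
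so by induction $\dim\Hom(X,X_g)=1$ for all $g$. Since $X_g$ is filtered by
copies of $X$, every nonzero direct summand of $X_g$ receives a nonzero map
from $X$. Hence $X_g$ is indecomposable, of type $g\phi$. Finally, if
$X_g\cong X'_g$ with $X,X'\in V^\circ$, then $\Hom(X,X'_g)\ne0$, so
$\Hom(X,X')\ne0$, and $X\cong X'$.
\end{proof}

We can now determine $N(\phi)$ for every $\phi=\alpha+d\delta$. In negative
rank there are no sheaves and no positive roots. In rank zero the positive
roots are $d\delta$ with $d\ge1$, and, for each positive root $\beta$ in
(\ref{e:armroots}), the elements $\beta+d\delta$ with $d\ge0$ and
$-\beta+d\delta$ with $d\ge1$. By (\ref{e:simples}) these are exactly the types
of the uniserial sheaves, with $d\delta$ occurring infinitely often and each of
the others once.

Suppose then that $n>0$, so that $\phi$ is positive if it is a root. We must
show that $N(\phi)$ is $1$, $\infty$ or $0$, according as $\alpha$ is a real
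root, an imaginary root or not a root. If some $n_v$ is negative, then $\alpha$
is not a root and $N(\phi)=0$. Otherwise we use induction on $\sum_vn_v$. If
there is a vertex $v$ with $(\alpha,\alpha_v)>0$ and $s_v(\alpha)$ of positive
rank, then Lemma~\ref{l:simple}(b) lets us replace $\alpha$ by the smaller
vector $s_v(\alpha)$.

Assume that there is no such vertex. Then $(\alpha,\alpha_{ij})\le0$ for all
vertices $ij$, so on each arm the differences $n_{i,j-1}-n_{ij}$
($1\le j\le w_i$) are non-increasing. The last is non-negative and their sum is
$n$, so $\alpha$ is strict and $n_{i1}<n$ for all $i$. If
$(\alpha,\alpha_*)\le0$, then $\alpha$ is in the fundamental region, so it is an
imaginary root, and $N(\phi)=\infty$ by Lemma~\ref{l:fund}. If $n=1$, then
$\alpha=\alpha_*$ is a real root, and the only indecomposable is $\OO(d\oc)$.

There remains the case when $n\ge2$ and the rank $\sum_in_{i1}-n$ of
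$s_*(\alpha)$ is at most zero. We show that $\alpha$ is not a root and
$N(\phi)=0$. If not, then by Lemma~\ref{l:simple}(a) one of $\pm s_*(\alpha)$
is a root or the dimension vector of an indecomposable sheaf. If $s_*(\alpha)$
has rank zero, then in either case it is of the form (\ref{e:armroots}), giving
$n=\sum_in_{i1}\le1$, a contradiction. If it has negative rank, then in either
case none of its coefficients is positive, so $\alpha=n\alpha_*$. But this is
not a root, and a bundle with this dimension vector is just a vector bundle of
rank $n\ge2$ on $\PP^1$, so it decomposes by Grothendieck's Theorem. This
contradiction finishes the proof of Theorem~\ref{t:main}.

\end{document}
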